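\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\hT}{\widehat{\mathcal T}}
\newcommand{\hU}{\widehat U}
\newcommand{\sK}{\mathsf K}
\newcommand{\dt}{\,\mathrm{d}t}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title[Quasi-optimal space-time FEM in the classical norm]{Space-time FEM on locally refined meshes: quasi-optimality in the classical norm and optimal preconditioners}
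\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a space-time finite element method for parabolic problems that is quasi-optimal in $L^2(H^1_0)\cap H^1(H^{-1})$ on locally refined prismatic meshes. For the heat equation on graded, parabolically scaled meshes, the system matrix and a uniform preconditioner can both be applied in linear time. We also obtain an optimal preconditioner for the fractional formulation of Diening, Stevenson, and Storn with arbitrary initial data in $L^2$.
\end{abstract}

\maketitle

\section{Introduction}
Space-time discretizations of parabolic problems admit meshes that are fine only where and when the solution is singular. To profit from such meshes, one needs a scheme whose error is comparable to the best approximation error, and a solver whose cost is proportional to the number $N$ of cells. In the classical space $U_C=L^2(H^1_0)\cap H^1(H^{-1})$, quasi-optimal finite element schemes are known for tensor products and time slabs \cite{And13,SW21}. The instance optimal adaptive method of \cite{FGN26} also relies on slabs. Local refinement is available if the finite elements in time are replaced by wavelets \cite{SS09,SVW22}.

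Diening, Stevenson, and Storn \cite{DSS25} obtained quasi-optimality for the heat equation on graded, parabolically scaled meshes without slabs. They use a weaker norm with half a derivative in time, and point out that no such scheme is known for $U_C$. Their solver is optimal for initial data $u_0\in H^1_0(\Omega)$. For $u_0\in L^2(\Omega)$ they bound its condition number by an arbitrarily small negative power of the smallest time step. Later, Gantner, Smeets, and Stevenson \cite{GSS26} showed that uniform inf-sup stability in $U_C$ cannot be expected of finite element test spaces without slabs, and replaced it by a data-dependent a posteriori condition.

We remove both restrictions of \cite{DSS25}. Let $L$ denote the number of refinement levels.
\begin{itemize}
\item We give a method that is quasi-optimal in $U_C$ for all data. This requires neither parabolic scaling nor grading, and holds for every bounded and coercive spatial operator (Theorem~\ref{thm:qo}).
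\item For the heat equation on the meshes of \cite{DSS25}, its system matrix can be set up and applied in $\cO(N)$ operations (Theorem~\ref{thm:fast}). A preconditioner with $\cO(N)$ application cost makes the condition number uniformly bounded (Theorem~\ref{thm:precC}).
\item For the method of \cite{DSS25} and all $u_0\in L^2(\Omega)$, we give a preconditioner with uniformly bounded condition number and $\cO(N)$ cost for set-up and application (Theorem~\ref{thm:precU}). The condition number in \cite{DSS25} grows at least like $L^2$ (Remark~\ref{rem:log}).
\item Our method tests a general right-hand side with polynomials on $\cO(NL)$ prisms. In two space dimensions no quasi-optimal method can do with fewer in the worst case (Theorem~\ref{thm:lower}). This gives a sharp quantitative form of the obstruction found in \cite{GSS26}.
\end{itemize}
Three difficulties have to be resolved:
\begin{enumerate}
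\item[(a)] \textbf{Stability.} The norm of $H^{-1}(\Omega)$ is not local in space.
\item[(b)] \textbf{Evaluation.} A stable test space may therefore involve $N^2$ prisms.
\item[(c)] \textbf{Preconditioning.} The trial norms contain negative order norms on irregular regions, or the initial trace.
\end{enumerate}

\textit{Ad (a).} At every time we measure the residual in the BPX norm \cite{BPX90} of the current spatial mesh, in the spirit of \cite{BLP97}. Stability then follows by the argument used for slabs in \cite{SW21}.

\textit{Ad (b).} We evaluate this norm exactly without forming the test space. Multiwavelets in time \cite{Alp93} separate the scales, cf.~\cite{And16,SVW22}. For each wavelet the spatial sum collapses on a compressed tree, as in $n$-body algorithms \cite{CK95}, and these trees can be updated from level to level.

\textit{Ad (c).} We lift initial traces by a multilevel extension operator, an idea from domain decomposition \cite{HN97}. In the classical setting we identify the inverse of each spatial block with the Schur complement of an electrical network, and sparsify it by \cite{BSS12}.

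One gap to linear complexity in the classical setting remains: the one-time set-up of the preconditioner is only shown to take polynomial time. A randomized variant needs $NL$ operations up to logarithmic factors (Remark~\ref{rem:random}).

\medskip
\textit{Outline.} Sections~\ref{sec:var} and~\ref{sec:fe} fix the formulations and the finite element spaces. Section~\ref{sec:minres} treats (a) and (b). Section~\ref{sec:int} constructs interpolation and extension operators, which Section~\ref{sec:prec} uses for (c). Section~\ref{sec:solve} combines the results.

\section{Variational formulation}\label{sec:var}
Let $\Omega\subset\R^d$ be a bounded Lipschitz polytope, $\cJ=(0,T)$, and $Q=\cJ\times\Omega$. We write $\|\cdot\|$ for $L^2$ norms, $\nabla$ for the spatial gradient, and $\|\cdot\|_{-1}$ for the norm on $H^{-1}(\Omega)$ dual to $\|\nabla\cdot\|$. Let $A(t)\colon H^1_0(\Omega)\to H^{-1}(\Omega)$ be measurable in $t$, uniformly bounded, and uniformly coercive. With $B\coloneqq\partial_t+A$ we consider
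\begin{equation}\label{eq:pde}
B_eu\coloneqq(Bu,u(0))=(f,u_0).
\end{equation}
All statements on computational cost refer to the heat equation, $A=-\Delta$.

\subsection{Classical setting}
Let $V_C\coloneqq L^2(\cJ;H^1_0(\Omega))$, so that $V_C'=L^2(\cJ;H^{-1}(\Omega))$, and let
\[
U_C\coloneqq\{w\in V_C\colon\partial_tw\in V_C'\},\qquad \|w\|_{U_C}^2\coloneqq\|\nabla w\|^2+\|\partial_tw\|_{V_C'}^2 .
\]
Then $B_e\colon U_C\to V_C'\times L^2(\Omega)$ is an isomorphism \cite[Thm.~5.1]{SS09}.

\subsection{Fractional setting}
Let $H^{1/2}_{0,}$ and $H^{1/2}_{,0}$ be the real interpolation spaces with parameters $(1/2,2)$ between $L^2(\cJ)$ and the functions in $H^1(\cJ)$ that vanish at $0$ and at $T$, respectively. Set
\[
U_F\coloneqq V_C\cap H^{1/2}_{0,}(\cJ;L^2(\Omega)),\qquad V\coloneqq V_C\cap H^{1/2}_{,0}(\cJ;L^2(\Omega)),
\]
and let $U\coloneqq U_F+U_C$ carry the norm of the sum. By \cite[Sec.~2.3]{DSS25}, the operator $B_e\colon U\to V'\times L^2(\Omega)$ is an isomorphism, and
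\begin{equation}\label{eq:Ufacts}
\|w(0)\|\lesssim\|w\|_U\ \text{ on }U,\qquad \|w\|_{U_F}\eqsim\|w\|_U\ \text{ if }w(0)=0 .
\end{equation}
Hidden constants may depend on $\Omega$, $T$, the bounds for $A$, the uniform meshes below, and the polynomial degrees. They never depend on the partition $\cT$ or on the data.

\section{Finite element spaces}\label{sec:fe}
\subsection{Partitions}
Let $\cS_0,\cS_1,\dots$ be nested, conforming, uniformly shape regular triangulations of $\Omega$ with $\diam S\eqsim2^{-k}$ for $S\in\cS_k$. Every simplex has at least two children, and $k$ is called the level of $S\in\cS_k$. Cells are closed, and two sets \emph{touch} if they intersect.

A \emph{prismatic partition} $\cT$ of $Q$ consists of $N$ non-overlapping cells $I\times S$, where $I$ is any interval and $S\in\cS_0\cup\dots\cup\cS_{L-1}$, with $L$ minimal. For fixed $p_t,p_x\ge1$ the trial space is
\[
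U_h\coloneqq\{w\in C(\overline Q)\colon w|_{\cJ\times\partial\Omega}=0,\ w|_{I\times S}\in\PP_{p_t}(I)\otimes\PP_{p_x}(S)\text{ for }I\times S\in\cT\}.
\]
For $t=0$ and for almost every $t\in\cJ$, the cells that meet $\{t\}\times\Omega$ induce a partition $\cS(t)$ of $\Omega$. Let $\Omega_k(t)$ be the union of its simplices of level at least $k$. Let $X_h(t)$ be the space of continuous piecewise polynomials of degree $p_x$ on $\cS(t)$ that vanish on $\partial\Omega$.

Let $\cI_0$ be an equidistant partition of $\cJ$, let $\cI_{\ell+1}$ arise from $\cI_\ell$ by cutting each interval into four equal parts, and set $\hT_\ell\coloneqq\cI_\ell\otimes\cS_\ell$. A partition is \emph{graded} if the levels of touching cells differ by at most one. We call $\cT$ \emph{parabolic} if it is graded and $\cT\subset\bigcup_\ell\hT_\ell$. These are the meshes generated by the refinement routine in \cite[Sec.~4.1]{DSS25}.

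For parabolic $\cT$, the tree $\cT^*$ consists of the cells and their ancestors, and $Q_\ell$ is the union of $\cT^*\cap\hT_\ell$. We have $\#\cT^*\le2N$ and $L\le N$. The grading implies:
\begin{equation}\label{eq:grading}
\text{every }K\in\hT_\ell\text{ that touches }Q_{\ell+1}\text{ belongs to }\cT^* .
\end{equation}
It also implies that each hanging node lies on a subcell of a coarser neighbor whose nodes are all free. Hence the nodal bases of $U_h$ and $X_h(0)$ are local and uniformly $L^2$ stable, cf.~\cite[Sec.~6.2]{DSS25}. We count exact arithmetic operations, and assume constant-time access to parents, children, and neighbors.

We twice use \emph{refinement towards a set $D$ up to level $\ell$}. Here an element of level $k$ is subdivided if and only if $k<\ell$ and its distance to $D$ is at most $C2^{-k}$, where $C2^{-k}$ bounds the diameters on level $k$. In space-time we use the metric $|t-s|^{1/2}+|x-y|$. The triangle inequality shows that the resulting partition is graded.

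\subsection{Multilevel estimates}
Let $X_k^q\subset H^1_0(\Omega)$ be the Lagrange space of degree $q$ on $\cS_k$, and $X_k\coloneqq X_k^{p_x}$. We equip these spaces with their Bernstein bases, which are non-negative and $L^2$ stable. If $v\in X^q_k$ vanishes on a simplex of $\cS_k$, then so do all basis functions that occur in its expansion.

Let $\Theta_\ell\subset H^1(\cJ)$ be the Lagrange space of degree $p_t$ on $\cI_\ell$, and $\Theta_{\ell,0}$ its subspace of functions that vanish at $0$. Set $\hU_\ell\coloneqq\Theta_\ell\otimes X_\ell$ and $\hU_{\ell,0}\coloneqq\Theta_{\ell,0}\otimes X_\ell$. We use the classical estimates \cite{BY93,Osw94}
\begin{equation}\label{eq:ml}
\sum_{k\ge0}\varrho^k\dist_{L^2}(v,Y_k)^2\lesssim\|v\|_H^2,\qquad
\Big\|\sum_{k\ge0}v_k\Big\|_H^2\lesssim\sum_{k\ge0}\varrho^k\|v_k\|^2\quad(v_k\in Y_k).
\end{equation}
They hold if $(H,Y_k,\varrho)$ is one of
\[
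(H^1_0(\Omega),X_k^q,4),\quad (H^1(\cJ),\Theta_k,16),\quad (H^{1/2}(\cJ),\Theta_k,4),\quad (H^{1/2}_{0,},\Theta_{k,0},4).
\]
Expansion in an orthonormal basis extends them to functions with values in a separable Hilbert space. Applying them in each variable gives
\begin{equation}\label{eq:mlF}
\sum_\ell4^\ell\dist_{L^2}(w,\hU_{\ell,0})^2\lesssim\|w\|_{U_F}^2,\qquad
\Big\|\sum_\ell v_\ell\Big\|_{U_F}^2\lesssim\sum_\ell4^\ell\|v_\ell\|^2
\end{equation}
for $v_\ell\in\hU_{\ell,0}$. With the inverse estimate $\|y\|\lesssim2^\ell\|y\|_{-1}$ on $X_\ell$ we also obtain
\begin{equation}\label{eq:mlC}
\Big\|\sum_\ell v_\ell\Big\|_{U_C}^2\lesssim\sum_\ell\big(4^\ell\|v_\ell\|^2+16^\ell\|v_\ell\|_{V_C'}^2\big)\lesssim\sum_\ell16^\ell\|v_\ell\|_{V_C'}^2\quad(v_\ell\in\hU_\ell).
\end{equation}

\begin{lemma}[Local splittings]\label{lem:split}
\ \begin{enumerate}
\item[(i)] Let $\cT$ be prismatic. Every $w\in X_h(t)$ is a finite sum of functions $w_k\in X_k$ that vanish outside $\Omega_k(t)$, with $\sum_k4^k\|w_k\|^2\lesssim\|\nabla w\|^2$.
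\item[(ii)] Let $\cT$ be parabolic. Every $w\in U_h$ with $w(0)=0$ is a finite sum of functions $w_\ell\in\hU_{\ell,0}$ that vanish outside $Q_\ell$, with $\sum_\ell4^\ell\|w_\ell\|^2\lesssim\|w\|_{U_F}^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use a Scott--Zhang projector $J_k$ onto $X_k$ \cite{SZ90}. For each basis function $\phi$ choose a simplex $S_\phi\in\cS_k$ in its support, if possible one that is not contained in $\Omega_{k+1}(t)$. The coefficient of $\phi$ in $J_kv$ is the corresponding Bernstein coefficient of the $L^2(S_\phi)$ projection of $v$ onto $\PP_{p_x}$. Then $J_k$ is uniformly $L^2$ bounded, so $\|w-J_kw\|\lesssim\dist_{L^2}(w,X_k)$.

The function $w$ is continuous, and is a polynomial on every $S\in\cS_k$ that is not contained in $\Omega_{k+1}(t)$. Hence $J_kw=w$ outside $\Omega_{k+1}(t)$. With $J_{-1}\coloneqq0$, the functions $w_k\coloneqq(J_k-J_{k-1})w$ satisfy (i) by \eqref{eq:ml}. The same construction with the tensor product Bernstein basis of $\hU_{\ell,0}$ and with \eqref{eq:mlF} gives (ii).
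\end{proof}

\section{Minimal residual method in the classical setting}\label{sec:minres}
\subsection{Quasi-optimality}
Let $\cT$ be any prismatic partition and $q\coloneqq p_x+d+1$. Let $\Phi_k$ be the Bernstein basis of $X_k^q$, scaled such that $\|\phi\|=2^{-k}$. Let $\Phi(t)$ consist of all $\phi\in\Phi_k$, $k\ge0$, that do not vanish identically on $\Omega_k(t)$. For $r,s\in V_C'$ we set
\[
(r,s)_h\coloneqq\int_\cJ\sum_{\phi\in\Phi(t)}\langle r(t),\phi\rangle\langle s(t),\phi\rangle\dt,\qquad |r|_h^2\coloneqq(r,r)_h .
\]
Our approximation reads
\begin{equation}\label{eq:method}
u_h\coloneqq\argmin_{w\in U_h}\ |f-Bw|_h^2+\|u_0-w(0)\|^2 .
\end{equation}
Its system operator is $(A_Cw)(z)\coloneqq(Bw,Bz)_h+\langle w(0),z(0)\rangle$ for $w,z\in U_h$. The second estimate in \eqref{eq:ml} gives $\|\nabla\sum c_\phi\phi\|^2\lesssim\sum c_\phi^2$, and so by duality
\begin{equation}\label{eq:bessel}
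|r|_h\lesssim\|r\|_{V_C'}\qquad\text{for all }r\in V_C'.
\end{equation}

\begin{lemma}[Discrete dual norm]\label{lem:dual}
If $g$ is a piecewise polynomial of degree $p_x$ on $\cS(t)$, then $\|g\|_{-1}^2\lesssim\eta^2\coloneqq\sum_{\phi\in\Phi(t)}\langle g,\phi\rangle^2$.
\end{lemma}
\begin{proof}
Let $S\in\cS(t)$ have level $k_S$. The functions in $\Phi_{k_S}$ that are supported on $S$ belong to $\Phi(t)$. Their span contains the product of $g|_S$ with the volume bubble of $S$. Scaling therefore gives $\sum_S4^{-k_S}\|g\|_{L^2(S)}^2\lesssim\eta^2$.

Let $v\in H^1_0(\Omega)$. By \eqref{eq:ml}, differences of $L^2$ projections yield $v=\sum_kv_k$ with $v_k\in X_k^q$ and $\sum_k4^k\|v_k\|^2\lesssim\|\nabla v\|^2$. Write $v_k=v_k'+v_k''$, where $v_k'$ collects the terms with $\phi\in\Phi(t)$. Then $\sum_k\langle g,v_k'\rangle\lesssim\eta\|\nabla v\|$. Since $v_k''$ vanishes on $\Omega_k(t)$,
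\[
\sum_k\langle g,v_k''\rangle\lesssim\Big(\sum_{S\in\cS(t)}\|g\|_{L^2(S)}^2\sum_{k>k_S}4^{-k}\Big)^{1/2}\|\nabla v\|\lesssim\eta\|\nabla v\|.\qedhere
\]
\end{proof}

\begin{theorem}[Quasi-optimality]\label{thm:qo}
On every prismatic partition one has $(A_Cw)(w)\eqsim\|w\|_{U_C}^2$ for $w\in U_h$. For all $(f,u_0)\in V_C'\times L^2(\Omega)$, the solutions to \eqref{eq:pde} and \eqref{eq:method} satisfy
\[
\|u-u_h\|_{U_C}\lesssim\min_{w\in U_h}\|u-w\|_{U_C}.
\]
\end{theorem}
\begin{proof}
Set $\|w\|_h^2\coloneqq|Bw|_h^2+\|w(0)\|^2$. By \eqref{eq:bessel} we have $\|w\|_h\lesssim\|w\|_{U_C}$ on $U_C$.

Let $w\in U_h$. Lemma~\ref{lem:split}(i) gives $w(t)=\sum_{\phi\in\Phi(t)}c_\phi(t)\phi$ with $\sum c_\phi(t)^2\lesssim\|\nabla w(t)\|^2$. Integration by parts in time and coercivity yield
\[
\|\nabla w\|^2\lesssim(Bw)(w)+\tfrac12\|w(0)\|^2\lesssim|Bw|_h\|\nabla w\|+\|w(0)\|^2 .
\]
Hence $\|\nabla w\|\lesssim\|w\|_h$. Lemma~\ref{lem:dual} with $g=\partial_tw(t)$ and \eqref{eq:bessel} show
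\[
\|\partial_tw\|_{V_C'}\lesssim|\partial_tw|_h\le|Bw|_h+|Aw|_h\lesssim|Bw|_h+\|\nabla w\|\lesssim\|w\|_h .
\]
This proves the norm equivalence. Since $u_h$ is the orthogonal projection of $u$ with respect to $\|\cdot\|_h$, every $w\in U_h$ satisfies
\[
\|u_h-w\|_{U_C}\lesssim\|u_h-w\|_h\le\|u-w\|_h\lesssim\|u-w\|_{U_C}.
\]
The triangle inequality concludes the proof.
\end{proof}

\subsection{Evaluation in linear time}
A coarse function $\phi$ sees every time step inside its support. A direct evaluation of $|\cdot|_h$ is therefore not of linear cost. The following theorem avoids this.

\begin{theorem}[Linear cost]\label{thm:fast}
Let $\cT$ be parabolic and $A=-\Delta$. After a set-up with $\cO(N)$ operations, $A_C$ can be applied exactly in $\cO(N)$ operations. The load functional $(f,B\,\cdot)_h$ can be computed in $\cO(N)$ operations if $f$ is cellwise in $\PP_{p_t}\otimes\PP_{p_x}$. For general $f\in V_C'$ it requires $\cO(NL)$ operations and the values of $f$ at $\cO(NL)$ functions, each of which is a piecewise polynomial on $\cO(1)$ prisms.
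\end{theorem}
\begin{proof}
\textit{Step 1 (Expansion in time).}
For $I\in\cI_\ell$ let $\Sigma_I^0$ be an $L^2$ orthonormal basis of $\PP_{p_t}(I)$. Let $\Sigma_I$ be one of its orthogonal complement in the piecewise polynomials of degree $p_t$ on the four children of $I$. We extend these functions by zero. Then $\Sigma_I^0$ and the $\Sigma_{I'}$ with $I'\subset I$ form an orthonormal basis of $L^2(I)$. Set
\[
\cR_I\coloneqq\{S\in\cS_\ell\colon I\times S\in\cT^*\setminus\cT\},\qquad\text{so that}\qquad\sum_I\#\cR_I\le N .
\]
Call $(I,\phi)\in\cI_k\times\Phi_k$ \emph{active} if $\supp\phi$ contains some $S\in\cS_k$ with $I\times S\in\cT^*$. There are $\cO(N)$ active pairs. For $t$ in the interior of $I$, the pair is active exactly if $\phi\in\Phi(t)$.

Let $w\in U_h$, $I\in\cI_\ell$, $\sigma\in\Sigma_I$, and $S\in\cS_\ell$. Define a functional on $\PP_q(\R^d)$ by
\[
\mu_{\sigma,S}(y)\coloneqq\int_{I\times S}\sigma\,(\partial_tw\,y+\nabla w\cdot\nabla y).
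\]
It vanishes if $S\notin\cR_I$, because $w$ is then a polynomial on $I\times S$. For $\phi\in\Phi_k$ with $k\le\ell$ we regard $\phi|_S$ as an element of $\PP_q(\R^d)$ and obtain
\[
(Bw)(\sigma\otimes\phi)=\sum_{S\in\cR_I}\mu_{\sigma,S}(\phi|_S).
\]
If $\phi|_S\ne0$ for some $S\in\cR_I$, then $\phi$ and the level $k$ ancestor of $I$ form an active pair. Parseval's identity thus gives
\begin{equation}\label{eq:parseval}
|Bw|_h^2=\sum_{(I,\phi)\text{ active}}\ \sum_{\pi\in\Sigma_I^0}(Bw)(\pi\otimes\phi)^2+\sum_I\sum_{\sigma\in\Sigma_I}\Gamma_I\big((\mu_{\sigma,S})_{S\in\cR_I}\big),
\end{equation}
where, for $I\in\cI_\ell$,
\[
\Gamma_I\big((\mu_S)_S\big)\coloneqq\sum_{k\le\ell}\sum_{\phi\in\Phi_k}\Big(\sum_{S\in\cR_I}\mu_S(\phi|_S)\Big)^2 .
\]

\textit{Step 2 (Moments).}
For a prism $K\in\bigcup_\ell\hT_\ell$ consider the functional $v\mapsto\int_K\partial_tw\,v+\nabla w\cdot\nabla v$ on $\PP_{p_t}\otimes\PP_q$. We compute it directly on the children of the cells of $\cT$, and then on $\cT^*$ by summing over children. This takes $\cO(N)$ operations. The moments on the children of $I\times S$ determine $\mu_{\sigma,S}$. By \eqref{eq:grading}, every level $k$ prism in the support of an active pair of level $k$ belongs to $\cT^*$ or is a child of a cell. So the moments also determine all terms of the first sum in \eqref{eq:parseval}.

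\textit{Step 3 (Compression in space).}
Fix $I\in\cI_\ell$ with $n\coloneqq\#\cR_I>0$. Among the simplices of level at most $\ell$ that contain a member of $\cR_I$, call two equivalent if they contain the same members. Each equivalence class is a path in the refinement forest, which we call a \emph{chain}. The associated subsets of $\cR_I$ are nested or disjoint, so there are at most $2n$ chains.

For a chain $c$, let $\mu_c$ be the sum of the $\mu_S$ over the associated subset. Summation in the forest of chains gives all $\mu_c$ in $\cO(n)$ operations. Moreover,
\[
\Gamma_I\big((\mu_S)_S\big)=\sum_{c,c'}\gamma_{c,c'}(\mu_c,\mu_{c'}),\qquad
\gamma_{c,c'}(\mu,\mu')\coloneqq\sum_{k\le\ell}\sum_{\substack{S\in c\cap\cS_k\\S'\in c'\cap\cS_k}}\sum_{\phi\in\Phi_k}\mu(\phi|_S)\,\mu'(\phi|_{S'}).
\]
Each $\gamma_{c,c'}$ is a bilinear form on a space of fixed dimension. It vanishes unless $c$ and $c'$ contain touching simplices of equal level.

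Suppose they do, and let the coarsest simplex of $c$ be at least as fine as that of $c'$. Ancestors of touching simplices touch. Hence the coarsest simplex of $c$ touches a simplex of $c'$ of the same level. Each $c$ has only $\cO(1)$ such partners $c'$, so only $\cO(n)$ forms $\gamma_{c,c'}$ have to be stored.

Together with Step~2, this writes \eqref{eq:parseval} as $(\mathbf Rw)^\top\mathbf D\,\mathbf Rw$. Here $\mathbf D$ is symmetric with $\cO(N)$ entries, and $\mathbf R$ is evaluated by $\cO(N)$ additions and multiplications by scalars. Running these in reverse evaluates $\mathbf R^\top$. The term $\langle w(0),z(0)\rangle$ is sparse. Thus $A_C$ is applied in $\cO(N)$ operations.

\textit{Step 4 (Set-up).}
The forms for $I\in\cI_0$ cost $\cO(1)$. Let $I'$ be a child of $I\in\cI_\ell$. Every member of $\cR_{I'}$ is a child of a member of $\cR_I$. Therefore a chain for $I$ either contains no ancestor of a member of $\cR_{I'}$ and is dropped, or lies entirely in one chain for $I'$.

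Consequently, the chains for $I'$ are unions of old chains and members of $\cR_{I'}$. Their forms are sums of old forms and of $\cO(\#\cR_{I'})$ contributions from level $\ell+1$. One pass through the old forest and a bucket sort produce them in $\cO(\#\cR_I)$ operations. Summation over $I$ gives $\cO(N)$.

\textit{Step 5 (Load).}
A cellwise polynomial $f$ is treated like $Bw$, with the moments $v\mapsto\int_Kfv$. For general $f$, Parseval's identity expresses $(f,Bz)_h$ through the values $f(\pi\otimes\phi)$ for active pairs and the values $f(\sigma\otimes\phi)$. The latter are needed only for $\sigma\in\Sigma_I$, $I\in\cI_\ell$, and those $\phi$ of level at most $\ell$ that do not vanish on $\bigcup\cR_I$. Their number is $\cO(L\sum_I\#\cR_I)=\cO(NL)$. We accumulate them along the chains and apply $\mathbf R^\top$.
\end{proof}

\subsection{Size of the test space}
The proof above also yields an explicit stable test space of optimal dimension. Let $V_h$ be spanned by the functions $\pi\otimes\phi$ in \eqref{eq:parseval} and by
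\[
\sigma\otimes\sum_k\sum_{S\in c\cap\cS_k}\sum_{\phi\in\Phi_k}\mu(\phi|_S)\,\phi,\qquad\sigma\in\Sigma_I,\quad c\text{ a chain for }I,\quad\mu\in\PP_q(\R^d)'.
\]

\begin{corollary}[Inf-sup stability]
In the setting of Theorem~\ref{thm:fast} one has $\dim V_h\lesssim N$ and $\|w\|_{U_C}\lesssim\|Bw\|_{V_h'}+\|w(0)\|$ for all $w\in U_h$, where $V_h$ carries the norm of $V_C$.
\end{corollary}
\begin{proof}
There are $\cO(N)$ active pairs and $\cO(N)$ chains in total. By Steps 1 and 3, the function $v(t)\coloneqq\sum_{\phi\in\Phi(t)}\langle Bw(t),\phi\rangle\phi$ belongs to $V_h$. It satisfies $(Bw)(v)=|Bw|_h^2$ and $\|\nabla v\|\lesssim|Bw|_h$. Now apply Theorem~\ref{thm:qo}.
\end{proof}

The functions in $V_h$ are built from polynomials on $\cO(NL)$ prisms. We show that this number is optimal in the worst case.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $d=2$, $A=-\Delta$, and $m\in\mathbb N$. For every large $L$ there is a parabolic partition with $L$ levels and $N\eqsim L$ cells that has the following property. Take any $M$ prisms $K=I\times S$ with $S\in\bigcup_k\cS_k$, which may overlap. Let $Y\subset V_C$ be a space whose elements have the form $\sum_K\mathbf 1_Kv_K$ with $v_K\in\PP_m\otimes\PP_m$. Suppose that a method, linear or not, determines $u_h\in U_h$ from $f|_Y$ and $u_0$, and that
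\[
\|u-u_h\|_{U_C}\le C_{\rm qo}\min_{w\in U_h}\|u-w\|_{U_C}\qquad\text{for all }u\in U_C .
\]
Then $C_{\rm qo}^2\gtrsim NL/(N+M)$, with a constant that also depends on $m$.
\end{theorem}
\begin{proof}
\textit{Step 1 (A pointwise bound).}
We claim that
\begin{equation}\label{eq:sup}
\|y\|_{L^\infty(\Omega)}\lesssim\sqrt{1+n}\,\|\nabla y\|
\end{equation}
if $y\in H^1_0(\Omega)$ is a sum of $n$ terms $\mathbf 1_Sy_S$ with $y_S\in\PP_m$ and $S\in\bigcup_k\cS_k$. Enlarge these triangles to a family $\mathcal C$ by adding $\cS_0$ and the smallest common ancestor of any two. Then $\#\mathcal C\lesssim1+n$.

Let $S\notin\mathcal C$ be a child of a member of $\mathcal C$. It contains at most one maximal member of $\mathcal C$; remove this member from $S$. The resulting $\cO(1+n)$ regions $R$ partition $\Omega$, and $y$ is a polynomial on each of them. Each $R$ contains a child of its triangle $S$, so scaling in two dimensions gives
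\[
\diam(S)\,\|\nabla y\|_{L^\infty(R)}\lesssim\|\nabla y\|_{L^2(R)}.
\]
Integrating $\nabla y$ along a line from the boundary and applying the Cauchy--Schwarz inequality proves \eqref{eq:sup}.

\textit{Step 2 (Trial functions).}
Fix $x_0\in\Omega$ and let $h_0$ be the step of $\cI_0$. Choose a continuous function $\tau\ne0$ that is piecewise linear with respect to $h_0\mathbb Z$, is supported in $J\coloneqq[(m+2)h_0,(2m+4)h_0]$, and satisfies $\tau'\perp\PP_m(J)$. This is possible, since there are $m$ conditions on $m+1$ nodal values. The intervals $J_\ell\coloneqq4^{-\ell}J$ are pairwise disjoint. Set $\tau_\ell\coloneqq\tau(4^\ell\,\cdot)$, and let $\varphi_\ell\in X^1_\ell$ be a hat function with $x_0\in\supp\varphi_\ell$ and $\int\varphi_\ell=1$.

Let $\cT$ be the refinement towards $(0,x_0)$ up to level $L-1$, with a sufficiently large fixed constant $C$. Then $N\eqsim L$, and $w_\ell\coloneqq\tau_\ell\otimes\varphi_\ell\in U_h$ for $L/2\le\ell<L$. Testing with a truncation of $-\log|x-x_0|$ shows $\|\varphi_\ell\|_{-1}\gtrsim\sqrt\ell$. Hence
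\[
w_\ell(0)=0,\qquad\|\nabla w_\ell\|\eqsim\|\tau_\ell'\|\eqsim2^\ell,\qquad\|w_\ell\|_{U_C}\gtrsim2^\ell\sqrt\ell .
\]

\textit{Step 3 (Conclusion).}
Let $n_\ell$ be the number of the $M$ prisms whose interval has an endpoint in the interior of $J_\ell$. Since $\sum_\ell n_\ell\le2M$, we can fix $\ell\in[L/2,L)$ with $n_\ell\lesssim M/L$. For $v\in Y$, only these $n_\ell$ prisms contribute to $y\coloneqq\int_\cJ\tau_\ell'v\dt$, and $\|\nabla y\|\lesssim2^\ell\|\nabla v\|$. Thus \eqref{eq:sup} gives
\[
(Bw_\ell)(v)\le\|y\|_{L^\infty(\Omega)}+\|\nabla w_\ell\|\,\|\nabla v\|\lesssim2^\ell\sqrt{1+n_\ell}\,\|\nabla v\| .
\]
Extend $(Bw_\ell)|_Y$ to $f\in V_C'$ without increasing its norm, and let $u\coloneqq B_e^{-1}(f,0)$. The method receives the same information for $u$ and for $w_\ell$, so it returns $w_\ell$ in both cases. Since $C_{\rm qo}\ge1$, we conclude
\[
2^\ell\sqrt\ell\lesssim\|w_\ell\|_{U_C}\le(1+C_{\rm qo})\|u\|_{U_C}\lesssim C_{\rm qo}2^\ell\sqrt{1+M/L}.
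\]
With $\ell\eqsim L\eqsim N$ this is the claim.
\end{proof}

\section{Interpolation and extension operator}\label{sec:int}
From now on $\cT$ is parabolic.

\subsection{Interpolation operator}
We need a local projector with small error in $H^{-1}(\Omega)$; related operators appear in \cite{SV21,DST23}. Let $P_\ell$ be the $L^2$ projection onto the discontinuous piecewise polynomials of degree $p_x$ on $\cS_\ell$. For $S\in\cS_\ell$ write $(P_\ell v)|_S=\sum_b\beta_{S,b}(v)\,b$ in terms of the Bernstein polynomials $b$ on $S$. With $\phi$ running through the Bernstein basis of $X_\ell$, we set
\[
\Pi_\ell^xv\coloneqq\sum_\phi\Big(\sum_{S\subset\supp\phi}\frac{|S|}{|\supp\phi|}\,\beta_{S,\phi|_S}(v)\Big)\phi .
\]
This is a locally $L^2$ stable projector onto $X_\ell$. If $v\in C(\overline\Omega)$ vanishes on $\partial\Omega$ and is a polynomial of degree $p_x$ on each simplex of $\cS_\ell$ that touches $S$, then $\Pi_\ell^xv=v$ on $S$.

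\begin{lemma}[Negative norm estimates]\label{lem:neg}
Every $v\in L^2(\Omega)$ satisfies
\[
\|v-\Pi_\ell^xv\|_{-1}\lesssim2^{-\ell}\|v-\Pi_\ell^xv\|\qquad\text{and}\qquad\sum_{\ell\ge0}4^\ell\|v-\Pi_\ell^xv\|_{-1}^2\lesssim\|v\|^2 .
\]
\end{lemma}
\begin{proof}
Let $y\in H^1_0(\Omega)$, and let $y_S$ be its mean over $S$. Set $y_b\coloneqq\langle y,\phi\rangle/\int\phi$ if $b=\phi|_S$ for a basis function $\phi$ of $X_\ell$. For the remaining $b$, which belong to boundary nodes, set $y_b\coloneqq0$. With $m\coloneqq\dim\PP_{p_x}$ we have $\int_Sb=|S|/m$, and therefore
\[
\langle v-\Pi_\ell^xv,y\rangle=\sum_{S\in\cS_\ell}\Big(\int_Sv\,(y-y_S)+\frac{|S|}m\sum_b\beta_{S,b}(v)\,(y_S-y_b)\Big).
\]
We have $|\beta_{S,b}(v)|\lesssim|S|^{-1/2}\|v\|_{L^2(S)}$. The Poincar\'e and Friedrichs inequalities on element patches thus bound the right-hand side by a multiple of $2^{-\ell}\|v\|\,\|\nabla y\|$. Replacing $v$ by $v-\Pi_\ell^xv$ gives the first claim.

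For the second claim, use the orthogonal decomposition $v=\sum_{j\ge0}a_j$ with $a_j\coloneqq(P_j-P_{j-1})v$ and $P_{-1}\coloneqq0$. If $j>\ell$, then $\Pi_\ell^xa_j=0$. Also $\|a_j\|_{-1}\lesssim2^{-j}\|a_j\|$, since $a_j$ has mean zero on each simplex of $\cS_{j-1}$.

If $j\le\ell$, then $a_j-\Pi_\ell^xa_j$ vanishes on all $S\in\cS_\ell$ that do not touch a face of $\cS_j$. Its norm is thus controlled by that of $a_j$ in a strip of width $\cO(2^{-\ell})$ around these faces. As $a_j$ is a piecewise polynomial on $\cS_j$, the latter norm is $\lesssim2^{-(\ell-j)/2}\|a_j\|$. Using the first claim for $j\le\ell$, we obtain in both cases
\[
2^\ell\|a_j-\Pi_\ell^xa_j\|_{-1}\lesssim2^{-|\ell-j|/2}\|a_j\|.
\]
Young's inequality for convolutions concludes the proof.
\end{proof}

We set $Z_0\coloneqq\hU_0$. For $\ell\ge1$ let $Z_\ell$ consist of all $v\in\hU_\ell$ that
\begin{equation}\label{eq:Z}
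\text{vanish on each }K\in\hT_{\ell-1}\setminus\cT^*\text{ and lie in }\PP_{p_t}\otimes\PP_{p_x}\text{ on each }K\in\hT_{\ell-1}\cap\cT .
\end{equation}
Then $Z_\ell\subset U_h$. A sum $\sum_\ell v_\ell$ with $v_\ell\in Z_\ell$ is converted to the nodal basis by one downward pass through $\cT^*$, in $\cO(N)$ operations. The transposed map has the same cost.

\begin{lemma}[Splitting in the classical norm]\label{lem:splitC}
Every $w\in U_h$ can be written as $w=\sum_{\ell<L}v_\ell$ with $v_\ell\in Z_\ell$ and $\sum_\ell16^\ell\|v_\ell\|_{V_C'}^2\lesssim\|w\|_{U_C}^2$.
\end{lemma}
\begin{proof}
Define $\Pi_\ell^t\colon L^2(\cJ)\to\Theta_\ell$ like $\Pi_\ell^x$, but without boundary conditions. Set $\Pi_\ell\coloneqq\Pi_\ell^t\otimes\Pi_\ell^x$, $\Pi_{-1}\coloneqq0$, and $v_\ell\coloneqq(\Pi_\ell-\Pi_{\ell-1})w$. By locality, $\Pi_\ell w=w$ on every prism of $\hT_\ell$ that does not touch $Q_{\ell+1}$. In particular $\Pi_{L-1}w=w$.

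Let $K\in\hT_{\ell-1}$. If $K\notin\cT^*$, then $K$ does not touch $Q_\ell$ by \eqref{eq:grading}, so $\Pi_{\ell-1}w=w=\Pi_\ell w$ on $K$. If $K\in\cT$, then $K$ does not touch $Q_{\ell+1}$, so $v_\ell=w-\Pi_{\ell-1}w$ is a polynomial on $K$. Hence $v_\ell\in Z_\ell$.

The identity $1-\Pi_\ell=(1-\Pi_\ell^t)+\Pi_\ell^t(1-\Pi_\ell^x)$, the $L^2$ stability of $\Pi_\ell^t$ and $\Pi^x_\ell$, and Lemma~\ref{lem:neg} give
\[
\|w-\Pi_\ell w\|_{V_C'}\lesssim\dist_{V_C'}\big(w,\Theta_\ell\otimes H^{-1}(\Omega)\big)+2^{-\ell}\dist_{L^2}\big(w,L^2(\cJ)\otimes X_\ell\big).
\]
We square, multiply by $16^\ell$, and sum using \eqref{eq:ml}. Finally, $\|v_0\|_{V_C'}\lesssim\|w\|\lesssim\|w\|_{U_C}$.
\end{proof}

\subsection{Extension operator}
Let $\chi_\ell\in\Theta_\ell$ be the piecewise linear hat function of the node $t=0$. With $\chi_{-1}\coloneqq\chi_0$ and $\Pi_{-1}^x\coloneqq0$ we define
\[
Eg\coloneqq\sum_{\ell<L}\chi_{\ell-1}\otimes(\Pi_\ell^x-\Pi_{\ell-1}^x)g\qquad\text{for }g\in X_h(0).
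\]

\begin{proposition}[Discrete extension]\label{prop:ext}
The operator $E$ maps $X_h(0)$ into $U_h$, with $(Eg)(0)=g$ and $\|Eg\|_{U_C}\lesssim\|g\|$. Both $E$ and its transpose can be applied in $\cO(N)$ operations.
\end{proposition}
\begin{proof}
Let $g_\ell\coloneqq(\Pi_\ell^x-\Pi_{\ell-1}^x)g$. We check that $\chi_{\ell-1}\otimes g_\ell\in Z_\ell$ for $\ell\ge1$. It suffices to consider $K=I\times S\in\hT_{\ell-1}$ with $0\in I$. If $K\notin\cT^*$, then $S$ does not touch $\Omega_\ell(0)$, and $g_\ell=0$ on $S$. If $K\in\cT$, then $S$ does not touch $\Omega_{\ell+1}(0)$, and $g_\ell=g-\Pi_{\ell-1}^xg$ is a polynomial on $S$. Hence $Eg\in U_h$.

Further, $(Eg)(0)=\Pi_{L-1}^xg=g$. Since $\|\chi_{\ell-1}\|^2\eqsim4^{-\ell}$, the estimate \eqref{eq:mlC} and Lemma~\ref{lem:neg} yield
\[
\|Eg\|_{U_C}^2\lesssim\sum_\ell4^\ell\|g_\ell\|_{-1}^2\lesssim\|g\|^2 .
\]

We need $g_\ell$ only on those $S$ with $K\in\cT^*$. There it is determined by the polynomial moments of $g$ on $\cO(1)$ neighboring simplices of levels $\ell-1$ and $\ell$. By \eqref{eq:grading} these lie at most two levels below the tree, so one upward pass provides all moments. A downward pass sums the terms.
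\end{proof}

\section{Preconditioner}\label{sec:prec}
We use the additive Schwarz identity \cite[Sec.~4.1]{Osw94} in the following form. If $R\colon\R^n\to U_h$ is surjective and $\mathbf D$ is symmetric positive definite, then $\sK\coloneqq R\mathbf DR'\colon U_h'\to U_h$ satisfies
\begin{equation}\label{eq:schwarz}
(\sK^{-1}w)(w)=\min\{c^\top\mathbf D^{-1}c\colon Rc=w\}.
\end{equation}

\subsection{Fractional setting}
Let $\Psi$ collect, for all $\ell$, the Bernstein basis functions $\psi$ of $\hU_{\ell,0}$ that vanish outside $Q_\ell$, scaled such that $\|\psi\|=2^{-\ell}$. They belong to $Z_\ell$, and $\#\Psi\lesssim N$. With $\xi$ running through the $L^2$ normalized nodal basis of $X_h(0)$, we set
\[
\sK_Ur\coloneqq\sum_{\psi\in\Psi}r(\psi)\,\psi+\sum_\xi r(E\xi)\,E\xi\qquad\text{for }r\in U_h'.
\]

\begin{theorem}[Optimal preconditioner in $U$]\label{thm:precU}
On every parabolic partition one has $(\sK_U^{-1}w)(w)\eqsim\|w\|_U^2$ for all $w\in U_h$. The operator $\sK_U$ can be set up and applied in $\cO(N)$ operations.
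\end{theorem}
\begin{proof}
Let $w=\sum_\psi c_\psi\psi+Eg$ with $g=\sum_\xi c_\xi\xi$ be any representation. By \eqref{eq:mlF} and Proposition~\ref{prop:ext},
\[
\|w\|_U^2\le\Big\|\sum_\psi c_\psi\psi\Big\|_{U_F}^2+\|Eg\|_{U_C}^2\lesssim\sum_\psi c_\psi^2+\sum_\xi c_\xi^2 .
\]
Conversely, given $w\in U_h$, take $g\coloneqq w(0)$. Then $w-Eg\in U_h$ vanishes at $t=0$. Hence \eqref{eq:Ufacts} and Proposition~\ref{prop:ext} give $\|g\|+\|w-Eg\|_{U_F}\lesssim\|w\|_U$. Lemma~\ref{lem:split}(ii), applied to $w-Eg$, provides a representation with $\sum c_\psi^2+\sum c_\xi^2\lesssim\|w\|_U^2$. The equivalence follows from \eqref{eq:schwarz}.

The first sum in $\sK_U$ is evaluated by two passes through $\cT^*$. The second requires one application of $E$ and one of its transpose.
\end{proof}

\begin{remark}[Necessity of a correction]\label{rem:log}
The preconditioner in \cite[Sec.~7.1]{DSS25} realizes the norm of $W\coloneqq V_C\cap H^{1/2}(\cJ;L^2(\Omega))$. Let $\cT=\hT_{L-1}$, let $0\ne y\in X_0$, and set $w\coloneqq\sum_{\ell<L}\chi_\ell\otimes y$. Then $\|w\|_W^2\lesssim L$ by \eqref{eq:ml}. The norm of $U_F$ controls $\int_\cJ\|v(t)\|^2t^{-1}\dt$ \cite[Sec.~2.2]{DSS25}, so
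\[
\|w-1\otimes w(0)\|_U^2\gtrsim\int_\cJ\|w(t)-w(0)\|^2\,\frac{\mathrm dt}t\gtrsim\sum_{k<L}(L-k)^2\eqsim L^3 .
\]
Since $\|1\otimes w(0)\|_U^2\lesssim L^2$, we get $\|w\|_U^2\gtrsim L^2\|w\|_W^2$ for large $L$. For $\chi_0\otimes y$ the two norms are comparable. The condition number in \cite{DSS25} is therefore $\gtrsim L^2$.
\end{remark}

\subsection{Classical setting}
By \eqref{eq:mlC} and Lemma~\ref{lem:splitC} it remains to precondition the $H^{-1}(\Omega)$ norm on functions that are supported in an arbitrary union of simplices of one level. We rely on the following result.

\begin{theorem}[Sparsification \cite{BSS12}]\label{thm:bss}
Every graph with non-negative weights on $n+1$ vertices has a reweighted subgraph with at most $4n$ edges such that the two Laplacians satisfy $\mathbf L\le\widetilde{\mathbf L}\le9\,\mathbf L$. It can be computed in deterministic polynomial time.
\end{theorem}

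\begin{lemma}[Sparse inverse in $H^{-1}$]\label{lem:network}
Let $\ell\ge1$ and $h\coloneqq2^{-\ell}$. Let $\Xi$ be a family of $n$ members of the Bernstein bases of $X_{\ell-1}$ and $X_\ell$, scaled such that $\int\varphi=1$. In time polynomial in $n$ and $\ell$ one can compute a symmetric positive definite matrix $\mathbf S$ with $\cO(n)$ non-zero entries such that
\[
c^\top\mathbf S^{-1}c\eqsim\Big\|\sum_{\varphi\in\Xi}c_\varphi\varphi\Big\|_{-1}^2+h^{2-d}|c|^2\qquad\text{for all }c\in\R^\Xi .
\]
\end{lemma}
\begin{proof}
\textit{Step 1 (A network for the Dirichlet energy).}
For each $\varphi$ choose $S_\varphi\in\cS_\ell$ in its support. Let $\cS$ be the refinement of $\cS_0$ towards $\bigcup_\varphi S_\varphi$ up to level $\ell$. It is graded, contains every $S_\varphi$, and has $\cO(n\ell)$ cells. With $h_S\coloneqq\diam S$ we define for $a\in\R^\cS$
\[
\cE(a)\coloneqq\sum_{S\cap S'\ne\emptyset}h_S^{d-2}(a_S-a_{S'})^2+\sum_{S\cap\partial\Omega\ne\emptyset}h_S^{d-2}a_S^2 .
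\]
Let $\omega_S$ be the union of the cells that touch $S$. By the grading these patches have bounded overlap. The Poincar\'e and Friedrichs inequalities on them show that the means $v_S$ of any $v\in H^1_0(\Omega)$ satisfy
\begin{equation}\label{eq:net1}
\cE\big((v_S)_S\big)\lesssim\|\nabla v\|^2 .
\end{equation}

Conversely, let $a\in\R^\cS$. For $S\in\cS$ of level $k$, let $\zeta_S$ be the continuous piecewise linear function on $\cS_{k+1}$ that equals one at the vertices in $S$ and zero at all others. Then $\zeta_S=1$ on $S$ and $\supp\zeta_S\subset\omega_S$. The functions $\eta_S\coloneqq\zeta_S/\sum_{S'}\zeta_{S'}$ form a partition of unity with $|\nabla\eta_S|\lesssim h_S^{-1}$.

Set $\tilde a_S\coloneqq0$ if $S$ touches $\partial\Omega$, and $\tilde a_S\coloneqq a_S$ otherwise. Then $v\coloneqq\sum_S\tilde a_S\eta_S\in H^1_0(\Omega)$. On $S$ we have $v-a_S=\sum_{S'\subset\omega_S}(\tilde a_{S'}-a_S)\eta_{S'}$, which gives
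\begin{equation}\label{eq:net2}
\|\nabla v\|^2+\sum_Sh_S^{d-2}(v_S-a_S)^2\lesssim\cE(a).
\end{equation}

\textit{Step 2 (The Gram matrix).}
Poincar\'e's inequality on $\supp\varphi$ yields, for $v\in H^1_0(\Omega)$,
\[
\sum_\varphi|\langle\varphi,v\rangle-v_{S_\varphi}|^2\lesssim h^{2-d}\|\nabla v\|^2 .
\]
Only $\cO(1)$ functions $\varphi$ share a simplex $S_\varphi$. Using \eqref{eq:net1} in one direction and \eqref{eq:net2} in the other, we obtain
\begin{equation}\label{eq:gram}
\Big\|\sum_\varphi c_\varphi\varphi\Big\|_{-1}^2+h^{2-d}|c|^2\eqsim\max_{a\ne0}\frac{(\sum_\varphi c_\varphi a_{S_\varphi})^2}{\cE(a)}+h^{2-d}|c|^2\eqqcolon c^\top\mathbf Mc .
\end{equation}

\textit{Step 3 (Elimination and sparsification).}
The form $\cE$ is the energy of a weighted graph on $\cS$ and one ground vertex, which carries the value zero. For each $\varphi$ attach a new terminal vertex to $S_\varphi$ by an edge of weight $h^{d-2}$. The new energy is
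\[
\cE(a,b)\coloneqq\cE(a)+h^{d-2}\sum_\varphi(b_\varphi-a_{S_\varphi})^2 .
\]
The substitution $b_\varphi=a_{S_\varphi}+e_\varphi$ shows that $\max_{a,b}\big(2c^\top b-\cE(a,b)\big)=c^\top\mathbf Mc$. Hence $b^\top\mathbf M^{-1}b=\min_a\cE(a,b)$.

Eliminating a vertex from a graph Laplacian yields again a graph Laplacian. So $\mathbf M^{-1}$ is the Laplacian of a weighted graph on the $n$ terminals and the ground, with the row and column of the ground removed. We compute it by Gaussian elimination. Theorem~\ref{thm:bss} then provides $\mathbf S$ with $\mathbf M^{-1}\le\mathbf S\le9\,\mathbf M^{-1}$, and \eqref{eq:gram} concludes the proof.
\end{proof}

For $1\le\ell<L$ let $\mathcal B_\ell$ be the two-level basis of $\Theta_\ell$. It consists of the Lagrange basis of $\Theta_{\ell-1}$ and the Lagrange basis functions of $\Theta_\ell$ at the new nodes, where all nodes are equidistant. Scaling gives
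\begin{equation}\label{eq:time}
\Big\|\sum_{\tau\in\mathcal B_\ell}\tau\otimes y_\tau\Big\|_{V_C'}^2\eqsim4^{-\ell}\sum_{\tau\in\mathcal B_\ell}\|y_\tau\|_{-1}^2 .
\end{equation}
For $\tau\in\mathcal B_\ell$, let $\Xi_{\ell,\tau}$ consist of all Bernstein basis functions $\varphi$ of $X_{\ell-1}$ and $X_\ell$ with $\tau\otimes\varphi\in Z_\ell$, scaled such that $\int\varphi=1$. Let $\mathbf S^{\ell,\tau}$ be the matrix from Lemma~\ref{lem:network}. With a fixed basis $\Psi_0$ of $\hU_0$ we set
\[
\sK_Cr\coloneqq\sum_{\psi\in\Psi_0}r(\psi)\,\psi+\sum_{\ell=1}^{L-1}4^{-\ell}\sum_{\tau\in\mathcal B_\ell}\ \sum_{\varphi,\varphi'\in\Xi_{\ell,\tau}}\mathbf S^{\ell,\tau}_{\varphi\varphi'}\,r(\tau\otimes\varphi)\ \tau\otimes\varphi' .
\]

\begin{theorem}[Optimal preconditioner in $U_C$]\label{thm:precC}
On every parabolic partition one has $(\sK_C^{-1}w)(w)\eqsim\|w\|_{U_C}^2$ for all $w\in U_h$. After a deterministic set-up in time polynomial in $N$, the operator $\sK_C$ can be applied in $\cO(N)$ operations.
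\end{theorem}
\begin{proof}
\textit{Step 1 (Cost).}
Each $\tau\otimes\varphi\in Z_\ell$ is supported in $Q_{\ell-1}$, and each prism of $\cT^*\cap\hT_{\ell-1}$ carries $\cO(1)$ of these functions. Thus $\sum_{\ell,\tau}\#\Xi_{\ell,\tau}\lesssim N$. An application consists of two passes through $\cT^*$ and a multiplication by matrices with $\cO(N)$ entries in total.

\textit{Step 2 (Arbitrary representations).}
Consider any representation
\[
w=\sum_{\psi\in\Psi_0}c_\psi^0\psi+\sum_{\ell,\tau}\tau\otimes y_{\ell,\tau}\qquad\text{with}\qquad y_{\ell,\tau}=\sum_{\varphi\in\Xi_{\ell,\tau}}c^{\ell,\tau}_\varphi\varphi .
\]
By \eqref{eq:schwarz} and Lemma~\ref{lem:network}, $(\sK_C^{-1}w)(w)$ is equivalent to the minimum of
\begin{equation}\label{eq:min}
|c^0|^2+\sum_{\ell,\tau}4^\ell\big(\|y_{\ell,\tau}\|_{-1}^2+2^{\ell(d-2)}|c^{\ell,\tau}|^2\big)
\end{equation}
over all such representations. By \eqref{eq:mlC} and \eqref{eq:time}, this expression is always $\gtrsim\|w\|_{U_C}^2$.

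\textit{Step 3 (A stable representation).}
Take $w=\sum_\ell v_\ell$ from Lemma~\ref{lem:splitC}. For $\ell\ge1$ write $v_\ell=\sum_\tau\tau\otimes y_{\ell,\tau}$ with $y_{\ell,\tau}\in X_\ell$. On any $I\in\cI_{\ell-1}$, the functions $\tau\in\mathcal B_\ell$ that do not vanish there are linearly independent, and the coarse ones among them span $\PP_{p_t}(I)$. Hence each single term $\tau\otimes y_{\ell,\tau}$ satisfies \eqref{eq:Z}.

For fixed $\tau$, the condition $\tau\otimes y\in Z_\ell$ says that $y$ vanishes on certain simplices of $\cS_{\ell-1}$ and is a polynomial on certain others. Let $y=y_{\ell,\tau}$, and let $y'\in X_{\ell-1}$ be its Lagrange interpolant. Then $y'$ vanishes on the simplices of the first kind, and $y-y'$ vanishes on those of both kinds.

The Bernstein expansions of $y'$ in $X_{\ell-1}$ and of $y-y'$ in $X_\ell$ therefore involve only members of $\Xi_{\ell,\tau}$. Since $\|\varphi\|^2\eqsim2^{\ell d}$, their coefficients satisfy
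\[
2^{\ell(d-2)}|c^{\ell,\tau}|^2\lesssim4^{-\ell}\big(\|y'\|^2+\|y-y'\|^2\big)\lesssim4^{-\ell}\|y\|^2\lesssim\|y\|_{-1}^2 .
\]
By \eqref{eq:time}, the value of \eqref{eq:min} for this representation is $\lesssim\sum_\ell16^\ell\|v_\ell\|_{V_C'}^2\lesssim\|w\|_{U_C}^2$.
\end{proof}

\begin{remark}[Faster set-up]\label{rem:random}
Consider a connected weighted graph with $m$ edges and $n$ terminals. With probability $1-\delta$, the algorithm of \cite[Sec.~2.2]{DKPRS17} returns a Laplacian with $\cO(n\log(m/\delta))$ entries that is spectrally equivalent, up to a factor $2$, to the Schur complement on the terminals. Its run time is $m$ times a power of $\log(m/\delta)$.

Our $\cO(N)$ networks have $\cO(NL)$ edges in total. We may use this algorithm with $\delta=N^{-2}$ in Step~3 of the proof of Lemma~\ref{lem:network}. The set-up then costs $\cO(NL\log^cN)$ with a fixed $c$. With probability $1-\cO(1/N)$ it yields a uniform preconditioner with application cost $\cO(N\log N)$.
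\end{remark}

\section{Solving the problem}\label{sec:solve}
Let $A_h$ be the system operator of the fractional method in \cite[Sec.~7]{DSS25}. It is shown there that $(A_hw)(w)\eqsim\|w\|_U^2$ on $U_h$, that $A_h$ can be applied in $\cO(N)$ operations, and that the discrete solution is quasi-optimal in $U$. Combining these facts with our results gives the following statement for both settings.

\begin{corollary}[Uniform convergence of PCG]
Consider the heat equation with any $u_0\in L^2(\Omega)$ on a parabolic partition. Let $(X,\mathsf A,\sK)$ be either $(U_C,A_C,\sK_C)$ with $f\in V_C'$, or $(U,A_h,\sK_U)$ with $f\in V'$. Then the condition number of $\sK\mathsf A$ is uniformly bounded. There is a constant $\rho<1$, independent of the partition and the data, such that the preconditioned conjugate gradient iterates satisfy
\[
\|u-u_h^i\|_X\lesssim\min_{w\in U_h}\|u-w\|_X+\rho^i\,\|u-u_h^0\|_X .
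\]
Each iteration costs $\cO(N)$ operations.
\end{corollary}
\begin{proof}
By Theorems~\ref{thm:qo}, \ref{thm:precU}, and~\ref{thm:precC}, both $\mathsf A$ and $\sK^{-1}$ induce norms that are uniformly equivalent to $\|\cdot\|_X$ on $U_h$. The standard bound for the conjugate gradient method gives $\|u_h-u_h^i\|_X\lesssim\rho^i\|u_h-u_h^0\|_X$. Quasi-optimality and the triangle inequality yield the estimate. The cost follows from Theorems~\ref{thm:fast}, \ref{thm:precU}, and~\ref{thm:precC}.
\end{proof}

In the fractional setting, all parts of the solver thus have linear cost once the load vector is given. In the classical setting two questions remain open: whether a uniform preconditioner can also be set up in $\cO(N)$ operations, and whether the cost bounds extend to all partitions covered by Theorem~\ref{thm:qo}.

\end{document}
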